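\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\title{An elementary classification of the relative equilibria of four identical satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Albouy and Fu, completing work of Cors, Llibre and Oll\'e, proved that four separate identical satellites of a dominant body have exactly three relative equilibria: a kite, an isosceles trapezoid and a square. Their proof depends on computer algebra. We give a short proof which can be checked entirely by hand. It compares the slopes of chords of the force function with their values at the kite, and then uses concavity to show that the trapezoid is unique. It needs neither polynomial elimination nor numerical approximation.
\end{abstract}

\bigskip
\centerline{\bf 1. Introduction}

Two recent papers, by Xiao [Xi] and by Huangfu and Meng [HuM], return to the relative equilibria formed by one large body and a few small ones. The case of four equal small masses serves as a reference in both, and [Xi] uses its classification as the starting point of a continuation argument. The purpose of this note is to give that classification a simple proof.

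The subject goes back to Maxwell's essay on the rings of Saturn [Max]. Take planar relative equilibria of a mass $M$ and $n$ equal masses $m$, normalize their size, and let $m/M\to0$. A limit in which the small bodies remain distinct is called, following [AlF], a {\sl relative equilibrium of $n$ separate identical satellites}. Hall [Hal] showed that the satellites then lie on a circle centered at the large body. Such an equilibrium is therefore described by the angles between consecutive satellites, which we call the {\sl gaps}. Equilibria are counted up to similarity and relabeling, that is, up to cyclic permutation and reversal of the gaps.

For $n=4$, Salo and Yoder [SaY] found three equilibria numerically. Cors, Llibre and Oll\'e [CLO] showed that there is no further symmetric one, and Albouy and Fu [AlF] excluded asymmetric ones. We give a new proof of the resulting statement.

\medskip
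{\bf Theorem.} [AlF] Four separate identical satellites have exactly three relative equilibria ${\cal E}_1$, ${\cal E}_2$, ${\cal E}_3$. Their gaps are, respectively,
$$\Bigl(\frac\pi3,\frac{2\pi}3,\frac{2\pi}3,\frac\pi3\Bigr),\qquad (x,y,x,2\pi-2x-y),\qquad \Bigl(\frac\pi2,\frac\pi2,\frac\pi2,\frac\pi2\Bigr),$$
where $0<y<x<\pi/3$. In particular the last gap of ${\cal E}_2$ is greater than $\pi$.
\medskip

The proof in [AlF] has three parts. The symmetry comes from a case analysis involving the third derivatives of the force function $f$ and of a local inverse of $f$. The configurations symmetric about a diagonal are quoted from [CLO]. The trapezoids are counted by computer algebra, through a polynomial of degree 78 which replaces one of degree 312 in [CLO]. Oliveira and Cabral [OlC] later treated the second part in a few lines. Xiao [Xi] proved by hand that an equilibrium contained in an open half-circle is nondegenerate, whatever the four small masses, but he takes the count for equal masses from [AlF]. The symmetry theorem of [HuM], for $5\le n\le8$, is computer-assisted. We know of no earlier proof of the whole Theorem which avoids the computer.

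Our proof does not establish the symmetry first. Two combinations of the equations say that two chords of the graph of $f$ have opposite slopes. We compare these chords with the corresponding chords of ${\cal E}_1$, which appears as the case of equality. This shows in Section 3 that an equilibrium other than ${\cal E}_1$ and ${\cal E}_3$ is a trapezoid with three gaps less than $\pi/3$. In that region the two remaining equations are concave, and Section 4 deduces that they have a single solution. We take from the literature only the equations of the problem.

\bigskip
\centerline{\bf 2. Study of the force function}

For $\theta\in\,]0,2\pi[$ we put $s=\sin(\theta/2)$ and
\begin{equation}\label{fun}
f(\theta)=\sin\theta\,\bigl(1-(2s)^{-3}\bigr),\qquad\hbox{so that}\quad f(2\pi-\theta)=-f(\theta).
\end{equation}
Let $\theta_1,\dots,\theta_4$ be the gaps in cyclic order. They are positive, with sum $2\pi$. We write $f_i=f(\theta_i)$ and $f_{ij}=f(\theta_i+\theta_j)$, so that $f_{14}=-f_{23}$ and $f_{12}=-f_{34}$. The relative equilibria are the solutions of the system (see [Hal], [CLO], [AlF])
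\begin{equation}\label{cc}
f_1-f_2=f_4-f_3=f_{23},\qquad f_2-f_3=f_1-f_4=f_{34},
\end{equation}
which is invariant under cyclic permutation and reversal of the gaps. We need four facts about $f$.

\medskip
{\sl Property 1.} The zeros of $f$ are $\pi/3$, $\pi$ and $5\pi/3$. It is positive on $]\pi/3,\pi[$, and negative on $]0,\pi/3[$ and on $]\pi,5\pi/3[$.

{\sl Property 2.} The function $f(\theta)-\sin\theta$ is strictly increasing on $]0,2\pi[$.

{\sl Property 3.} [Hal] The derivative $f'$ is strictly convex on $]0,2\pi[$. Being symmetric about $\pi$, it is thus a strictly increasing function of $|\theta-\pi|$. In particular $f$ is strictly concave on $]0,\pi]$.

{\sl Property 4.} If $0<t\le\pi/3$, then $f'(t)>0$, and $f'(t)+f'(\theta)>0$ for every $\theta\in\,]0,2\pi[$.

\medskip
{\sl Proof.} Property 1 is read off (\ref{fun}). Property 2 follows from
$$f'(\theta)=\cos\theta+\frac{2-s^2}{8s^3}.$$
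We differentiate twice more, using $4(s^k)''=k(k-1)s^{k-2}-k^2s^k$. As $0<s\le1$,
$$f'''(\theta)=2s^2-1+\frac{6-5s^2}{8s^5}+\frac1{32s}>2s^2-1+\frac1{8s^2}=\frac{(4s^2-1)^2}{8s^2}\ge0.$$
This gives Property 3. Hence $f'(t)\ge f'(\pi/3)=9/4$ for $t\le\pi/3$, and $f'(\theta)\ge f'(\pi)=-7/8$ for all $\theta$, which gives Property 4. $\Box$

\medskip
For $0\le r<c\le\pi$ we set
$$S(c,r)=\frac12\int_0^1\bigl(f'(c+rt)+f'(c-rt)\bigr)\,dt.$$
Then $S(c,0)=f'(c)$ and $2rS(c,r)=f(c+r)-f(c-r)$. So $S(c,r)$ is the slope of the chord over the interval with center $c$ and radius $r$. The following lemma also appears, with the opposite sign convention, in Lemma 3.1 of [HuM].

\medskip
{\bf Lemma.} The slope $S(c,r)$ is strictly increasing in $r$ and strictly decreasing in $c$.

{\sl Proof.} The integrand increases strictly with $r$ for $t>0$, because $f'$ is strictly convex. If $r>0$ and $c<\pi$, then $c+r$ is closer to $\pi$ than $c-r$ is, so $2r\,\partial S/\partial c=f'(c+r)-f'(c-r)<0$ by Property 3. The same property covers $r=0$. $\Box$

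\medskip
{\bf Corollary.} The function $f$ is strictly decreasing on $[2\pi/3,\pi]$, and $f(4\pi/3-\theta)\le f(\theta)$ for $\pi/3\le\theta\le2\pi/3$.

{\sl Proof.} Since $f(\pi/3)=f(\pi)$, we have $S(2\pi/3,r)\le S(2\pi/3,\pi/3)=0$ for $0\le r\le\pi/3$. With $r=0$ we get $f'(2\pi/3)\le0$, and the first claim follows by strict concavity. With $r=2\pi/3-\theta$ we get the second. $\Box$

\bigskip
\centerline{\bf 3. Comparison with the kite}

Throughout this section we consider a solution of (\ref{cc}), written as
$$(\theta_1,\theta_2,\theta_3,\theta_4)=(a+u,\;b+v,\;a-u,\;b-v),\qquad a+b=\pi.$$
The exchanges $\theta_1\leftrightarrow\theta_3$ and $\theta_2\leftrightarrow\theta_4$ change the sign of $u$ and of $v$, respectively. Passing to $(\theta_2,\theta_1,\theta_4,\theta_3)$ exchanges $(a,u)$ with $(b,v)$. These three operations are reflections of the configuration, so we may and do assume
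\begin{equation}\label{conv}
u\ge v\ge0.
\end{equation}
Note that $u<a$, $v<b$, and
$$\theta_3+\theta_4=\pi-u-v,\qquad\theta_2+\theta_3=\pi-u+v,\qquad\theta_1+\theta_4=\pi+u-v.$$

{\bf Proposition 1.} We have $a\ge\pi/2\ge b$.

{\sl Proof.} Suppose $a<b$. Then $a+u<2a<\pi$, and
$$f(a+u)+f(a-u)\le f(a+v)+f(a-v)<f(b+v)+f(b-v).$$
The first inequality is the concavity of $f$ on $]0,\pi]$. The second follows from Property 2, because the sines contribute the same amount $2\sin a\cos v=2\sin b\cos v$ to both sides. But (\ref{cc}) requires $f_1+f_3=f_2+f_4$. $\Box$

\medskip
{\bf Proposition 2.} If $u\le\pi/6$ or $v\ge\pi/6$, the solution is ${\cal E}_1$ or ${\cal E}_3$.

{\sl Proof.} If $u=0$, then $v=0$, and (\ref{conv}) still holds after exchanging $a$ and $b$. Proposition 1 gives $a=b$, which is the square ${\cal E}_3$.

Now let $u>0$. By (\ref{cc}),
$$(f_1-f_3)+(f_{14}-f_{34})=0,\qquad(f_2-f_4)+(f_{23}-f_{34})=0.$$
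We divide the first equation by $2u$ and, if $v>0$, the second by $2v$. We then apply the Lemma, changing first the radius and then the center of each chord, and using (\ref{conv}) and Proposition 1. This gives
\begin{align*}
0=S(a,u)+S(\pi-v,u)&\le S\Bigl(\frac\pi2,\frac\pi6\Bigr)+S\Bigl(\frac{5\pi}6,\frac\pi6\Bigr)\qquad\hbox{if } u\le\frac\pi6,\\
0=S(b,v)+S(\pi-u,v)&\ge S\Bigl(\frac\pi2,\frac\pi6\Bigr)+S\Bigl(\frac{5\pi}6,\frac\pi6\Bigr)\qquad\hbox{if } v\ge\frac\pi6.
\end{align*}
The right-hand side is $(3/\pi)\bigl(f(\pi)-f(\pi/3)\bigr)=0$. So in either case equality holds. As the monotonicity in the Lemma is strict, $a=b=\pi/2$ and $u=v=\pi/6$. The gaps are $(2\pi/3,2\pi/3,\pi/3,\pi/3)$, which is the kite ${\cal E}_1$. $\Box$

\medskip
{\bf Proposition 3.} If $v<\pi/6<u$, then $\theta_2=\theta_4<\pi/3$ and $\theta_3<\pi/3$.

{\sl Proof.} Put $\beta=\theta_2+\theta_3=\pi-u+v<\pi$. By Proposition 1 we have $\theta_2<2\pi/3<\theta_1$.

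Suppose that $\theta_2\ge\pi/3$. Then $f(\beta)>0$, so $f_1=f_2+f(\beta)>f_2\ge0$. As $\theta_1<2\pi-\theta_2\le5\pi/3$, Property 1 gives $\theta_1<\pi$. Thus $\theta_1$ and $\tau=4\pi/3-\theta_2$ both lie in $[2\pi/3,\pi]$. The Corollary gives $f(\tau)\le f_2<f_1$, and hence $\theta_1<\tau$. Set
$$\ell=\tau-\theta_1=\pi/3-u-v>0.$$
By concavity, $f$ drops no more over $[\theta_1,\tau]$ than over $[\pi-\ell,\pi]$, so
$$f(\beta)=f_1-f_2\le f(\theta_1)-f(\tau)\le f(\pi-\ell)-f(\pi)=f(\pi-\ell).$$
On the other hand $\beta=2\pi/3+\ell+2v$ and $(\pi-\ell)-\beta=2u-\pi/3$, whence $2\pi/3<\beta<\pi-\ell<\pi$. This contradicts the strict decrease of $f$ on $[2\pi/3,\pi]$.

Therefore $\theta_4\le\theta_2<\pi/3$, and $f_3+f(\beta)=f_4<0$. Since $\theta_3<\beta<\pi$, Property 1 forces $\theta_3<\pi/3$. Finally, the function $t\mapsto f(t)+f(t+\theta_3)$ is strictly increasing on $]0,\pi/3]$ by Property 4. By (\ref{cc}) it takes the value $f_1$ both at $\theta_2$ and at $\theta_4$. So $\theta_2=\theta_4$. $\Box$

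\medskip
{\sl Remark.} The two combinations of (\ref{cc}) used in Proposition 2, and the idea of exploiting $f'''>0$ through chords, come from [AlF]. Variables which measure the deviation from a reflection, as $u$ and $v$ do, are used systematically in [HuM]. What shortens the argument here is the comparison of $u$ and $v$ with their common value $\pi/6$ at the kite.

\bigskip
\centerline{\bf 4. The trapezoidal configuration}

It remains to study the gaps $(\theta_1,\theta_2,\theta_3,\theta_4)=(2\pi-2x-y,x,y,x)$ with $(x,y)$ in $D=\,]0,\pi/3]^2$. For such gaps (\ref{cc}) reduces to $-f(2x+y)-f(x)=f(x)-f(y)=f(x+y)$. This is equivalent to $P=Q=0$, where
$$P=f(x)+f(x+y)+f(2x+y),\qquad Q=f(y)+2f(x+y)+f(2x+y).$$
On $D$ all the arguments of $f$ lie in $]0,\pi]$. Hence $P$ and $Q$ are concave on $D$, and Property 1 shows that
\begin{equation}\label{sides}
P>0\ \hbox{ on the side } x=\pi/3,\qquad Q>0\ \hbox{ on the side } y=\pi/3.
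\end{equation}

{\bf Proposition 4.} The system $P=Q=0$ has exactly one solution in $D$. This solution satisfies $y<x<\pi/3$.

{\sl Proof. Existence.} We use the usual potential of the problem (see [Moe]). The function $F(\theta)=(2s)^{-1}-\cos\theta$ is a primitive of $f$. It is bounded below, and tends to $+\infty$ as $\theta\to0$. Therefore
$$V=2F(x)+F(y)+2F(x+y)+F(2x+y)$$
attains a minimum on $D$. We have $\partial V/\partial x=2P$ and $\partial V/\partial y=Q$. By (\ref{sides}) the minimum is interior, so it is a solution.

{\sl Uniqueness.} The difference $Q-P=f(y)+f(x+y)-f(x)$ is strictly decreasing in $x$ by Property 3, and strictly increasing in $y$ by Property 4. So two distinct solutions can be labeled $z_0=(x_0,y_0)$ and $z_1=(x_1,y_1)$ with $x_0<x_1$ and $y_0<y_1$. Extend the segment from $z_0$ to $z_1$ beyond $z_1$, up to the first point $z\in D$ where $x=\pi/3$ or $y=\pi/3$. A concave function which vanishes at $z_0$ and $z_1$ is nonpositive at $z$. Thus $P(z)\le0$ and $Q(z)\le0$, contradicting (\ref{sides}).

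{\sl Inequalities.} By (\ref{sides}), $x<\pi/3$. Suppose $x\le y$. Then $f(x+y)=f(x)-f(y)\le0$ by Property 4, so $x+y\le\pi/3$. The mean of the three arguments in $P$ is $\mu=(4x+2y)/3\le x+y\le\pi/3$. Strict concavity gives $P<3f(\mu)\le0$, a contradiction. $\Box$

\medskip
{\sl Proof of the Theorem.} The square satisfies (\ref{cc}), since $f(\pi)=0$. So does the kite $(2\pi/3,2\pi/3,\pi/3,\pi/3)$, for which $f_1=f_2=f_{34}$ and $f_3=f_4=f_{23}=0$. Proposition 4 provides a third solution ${\cal E}_2$, with the stated inequalities. By Propositions 2 and 3 and the uniqueness in Proposition 4, there is no other solution. $\Box$

\medskip
{\sl Remark.} We used only the symmetry $f(2\pi-\theta)=-f(\theta)$, Properties 1 to 4, and the behavior of $F$. So the same proof classifies the limiting equilibria of one dominant vortex and four identical small ones, which were found numerically in [BHW]. There $f(\theta)=\sin\theta\,(1-(2s)^{-2})$ and $F(\theta)=-\ln s-\cos\theta$, and the four properties follow from
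$$f'(\theta)=\cos\theta+\frac1{4s^2},\qquad f'''(\theta)=\frac{(4s^2-1)^2}{8s^2}+\frac{3(1-s^2)}{8s^4}>0,$$
together with $f'(\pi/3)=3/2$ and $f'(\pi)=-3/4$.

\bigskip
\centerline{\bf References}
\medskip

[AlF] A. Albouy, Y. Fu, {\sl Relative equilibria of four identical satellites}, Proc.\ R.\ Soc.\ A 465 (2009) pp.\ 2633--2645, arXiv:0902.3215

[BHW] A.M. Barry, G.R. Hall, C.E. Wayne, {\sl Relative equilibria of the $(1+N)$-vortex problem}, arXiv:1012.1002 (2010)

[CLO] J.M. Cors, J. Llibre, M. Oll\'e, {\sl Central configurations of the planar coorbital satellite problem}, Celestial Mechanics and Dynamical Astronomy 89 (2004) pp.\ 319--342

[Hal] G.R. Hall, {\sl Central configurations in the planar $1+n$-body problem}, preprint, Boston University (cited after [AlF])

[HuM] X. Huangfu, Z. Meng, {\sl Reflection symmetry in the equal-mass $1+N$ coorbital problem for $5\le N\le8$}, arXiv:2610.31036 (2026)

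[Max] J.C. Maxwell, {\sl On the stability of the motion of Saturn's rings}, Macmillan (1859)

[Moe] R. Moeckel, {\sl Linear stability of relative equilibria with a dominant mass}, Journal of Dynamics and Differential Equations 6 (1994) pp.\ 37--51

[OlC] A. Oliveira, H. Cabral, {\sl On stacked central configurations of the planar coorbital satellites problem}, arXiv:1103.6271 (2011)

[SaY] H. Salo, C.F. Yoder, {\sl The dynamics of coorbital satellite systems}, Astronomy and Astrophysics 205 (1988) pp.\ 309--327

[Xi] K. Xiao, {\sl Uniqueness of convex central configurations in the planar $(1+4)$-body problem}, arXiv:2610.04563 (2026)

\end{document}
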